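\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathcal U}
\newcommand{\Hi}{\mathsf H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Logarithmic creep and avalanches among branches in coupled oscillators with frequency disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weak noise destroys {\it multibranch entrainment} (MBE) in globally coupled oscillators, over a time that diverges as the temperature $T$ tends to zero. We solve this slow evolution for biharmonic coupling and Gaussian natural frequencies of small but fixed width. We prove that the state at time $e^{s/T}$ converges to an explicit branch state, with a sharp front in frequency. One number $\gamma$ separates logarithmic creep from a terminal avalanche. In the avalanche regime, the lifetime of MBE is exponentially longer than the final time constant. We obtain the exponent of the lifetime, the time constant with its prefactor, and the final relaxation curve, which is given by a Bessel function. The proof rests on a nonlinear bound, uniform in $T$, for the response of drifting and marginally locked oscillators.
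\end{abstract}

\maketitle

A mean-field Ising ferromagnet forgets everything about its initial state except one sign. Oscillators coupled through a strong second harmonic remember much more. A locked oscillator can occupy either of two branches, and without noise the occupation can be prescribed frequency by frequency. This is Daido's {\it multibranch entrainment} (MBE) \cite{daido,komarov}. Aonishi and Okada \cite{ao} found numerically that noise drives the system slowly through the branch states. They observed a time constant that diverges as $T\to0$, with or without frequency disorder.

Vlasov, Komarov and Pikovsky \cite{vlasov} later computed the stationary states with both noise and disorder, and found that noise removes the multiplicity. For identical units, slow decay of clusters was studied in related models in Refs.~\cite{marui,gerber}, the latter modeling it by Kramers rates, and Ref.~\cite{mun} proves results on phase transitions and linear stability. For a single harmonic without noise, nonlinear stability of partially locked states is proved in Ref.~\cite{dfg}. None of these works determines the slow evolution with frequency disorder. In that case detailed balance fails. Moreover, Gaussian frequencies always include drifting and marginally locked oscillators. These cannot be neglected at fixed disorder, because a change of order $T$ in the mean field already changes the escape rates by a finite factor.

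Here we determine the evolution on exponentially long time scales. We first bound the collective response of the drifting and marginal oscillators, then show that the mean field follows the occupation of the branches adiabatically, and finally solve the resulting rate equation. The functional used in the first step is related to Bony's interaction functional \cite{bony} and Dietert's energy \cite{dietert}. The front and the avalanche have counterparts in thermally activated fiber bundles \cite{fiber} and random-field magnets \cite{sethna}.

We study the model of Ref.~\cite{ao},
\[
\dot\phi_i=\omega_i-\frac1N\sum_{j}\bigl[(1-a)\sin(\phi_i-\phi_j)+a\sin2(\phi_i-\phi_j)\bigr]+n_i(t),
\]
with independent white noises of intensity $2T$ and frequency density $g(\omega)=(2\pi\sigma^2)^{-1/2}e^{-\omega^2/2\sigma^2}$. As there, the initial phase density is $(1-p)\delta(\phi)+p\,\delta(\phi-\pi)$ at every frequency. We take $N\to\infty$ first. The symmetry $(\phi,\omega)\to(-\phi,-\omega)$ keeps the order parameters $m_1,m_2$ real. In terms of the field $h=((1-a)m_1,am_2)$,
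\begin{gather}
d\phi=[\omega-f_{h(t)}(\phi)]\,dt+\sqrt{2T}\,dB_t,\qquad f_h(\phi)=h_1\sin\phi+h_2\sin2\phi,\label{sde}\\
h(t)=\int g(\omega)\,\mathbb E_\omega F(\phi_t)\,d\omega,\qquad F(\phi)=((1-a)\cos\phi,\ a\cos2\phi).\label{field}
\end{gather}
Let $r(t,\omega)$ be the probability that $\cos\phi_t<0$.

Consider the fixed points at $T=0$. Fix $1/3<a<1$ and $0<p_0<1/2$. Let $\U$ be a small closed convex neighborhood of the segment $\{((1-a)m,a):1-2p_0\le m\le1\}$. On $\U$ we have $0<h_1<2h_2$, and $f_h$ has exactly two maxima, both nondegenerate, of heights $\omega_c(h)>a>\omega_2(h)>0$. The {\it main well} $\phi_0(\omega,h)$ continues from $0$ and exists for $|\omega|<\omega_c$. The {\it minor well} $\phi_1(\omega,h)$ continues from $\pi$ and exists for $|\omega|<\omega_2$. The lower barrier of the minor well, and the width of that barrier, are
\[
\Delta(\omega,h)=\int_\pi^{2\pi}(f_h-|\omega|)_+\,d\phi,\qquad \ell(\omega,h)=-\frac{\partial\Delta}{\partial|\omega|}.
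\]
With $\zeta=h_1/2h_2$ we have $\Delta(0,h)=h_2(1-\zeta)^2$ and $\ell(0,h)=\arccos\zeta$. Since $f_h(\phi+\pi)=f_h(\phi)-2h_1\sin\phi$, the barriers of the main well exceed $\Delta$ by a positive constant for $|\omega|\le a$.

Let $M(h)$ be the average over $g$ of $F(\phi_0)$ for $|\omega|<\omega_c$, and of the time average of $F$ along the rotating orbit for $|\omega|>\omega_c$. Let $D(\omega,h)=F(\phi_0)-F(\phi_1)$, extended as a constant in $\omega$ beyond $|\omega|=\omega_2$. The branch state in which a fraction $p$ of the oscillators with $|\omega|<x$ occupies the minor well has the field $\hat h(x)$ given by
\begin{equation}
\hat h=M(\hat h)-p\int_{-x}^{x}g(\omega)D(\omega,\hat h)\,d\omega.\label{branch}
\end{equation}
Define
\[
S(x)=\Delta(x,\hat h(x)),\qquad X(s)=\max\{x\ge0:S(x)\ge s\},\qquad s_*=\max S,
\]
with $X(s)=0$ for $s>s_*$. At the single-branch state $h^\infty=\hat h(0)$, put $\ell_\infty=\ell(0,h^\infty)$ and
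\begin{equation}
A=\frac{2p\,g(0)}{\ell_\infty}\,[1-M'(h^\infty)]^{-1}\binom{2(1-a)}{0},\qquad \gamma=-\nabla_h\Delta(0,h^\infty)\cdot A.\label{gamma}
\end{equation}
Finally, let $M_T(h)$ be the right side of Eq.~(\ref{field}) evaluated in the stationary laws of Eq.~(\ref{sde}) at a frozen field $h$. Let $h_T\in\U$ be any stationary field, $h_T=M_T(h_T)$. We write $O(T^\infty)$ for quantities smaller than every power of $T$.

{\it Theorem.} Given $a$, $p_0$ and $s_0>0$, there is $\sigma_0>0$ with the following properties. For all $0<\sigma\le\sigma_0$ and $0<p\le p_0$, Eq.~(\ref{branch}) has a unique solution in $\U$, $M$ is differentiable at $h^\infty$, and $h_T$ exists for small $T$. As $T\to0$ at fixed $\sigma$ and $p$:

(I) For every $s\ge s_0$ at which $X$ is continuous,
\begin{equation}
h(e^{s/T})\longrightarrow\hat h(X(s)).\label{aging}
\end{equation}
Also $r(e^{s/T},\omega)$ tends to $p$ for $|\omega|<X(s)$, and to $0$ for $X(s)<|\omega|\le a$.

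(II) The lifetime of MBE is $e^{(s_*+o(1))/T}$. Namely, $X(s)>0$ for $s<s_*$, while $\sup_{t\ge e^{s/T}}|h(t)-h_T|=O(T^\infty)$ for $s>s_*$.

(III) Let
\begin{equation}
\frac1\tau=\frac{2h_2}{\pi}(1-\zeta)\sqrt{1+\zeta}\;e^{-h_2(1-\zeta)^2/T}\Big|_{h=h_T}.\label{tau}
\end{equation}
There is a time $t_1=e^{(s_*+o(1))/T}$ such that, for every $z>0$,
\begin{equation}
\frac{h(t)-h_T}{T}\longrightarrow-A\,K_0(z)\qquad\text{at}\qquad t=t_1+\tau\int_1^z e^{\gamma K_0(v)}\,dv,\label{bessel}
\end{equation}
where $K_0$ is the modified Bessel function.

We begin the proof with some standard tools \cite{fw,bgl}. Constants $c,C$, and those in $\lesssim$ and $\asymp$, do not depend on $T$, $\sigma$ or $p$. By the Girsanov formula and Pinsker's inequality, changing the drift by at most $\eps(t)$ changes the law of the path in total variation by at most
\begin{equation}
C\Bigl(T^{-1}\!\int\eps^2\,dt\Bigr)^{1/2}.\label{girs}
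\end{equation}
By Nash's inequality, the phase density is at most $CT^{-1/2}$ after unit time, uniformly in $\omega$. By It\^o's formula, $h(t)$ is Lipschitz. We work before the first exit of $h(t)$ from $\U$, and show later that no exit occurs. All estimates also hold on a slightly larger set than $\U$.

We call $|\omega|\le a$ the {\it core} and $|\omega|>a$ the {\it tail}. We may decrease $s_0$ and choose $\omega_0>0$ so that all main wells in the core, and all minor wells with $|\omega|\le\omega_0$, have barriers above $2s_0$. Call $\omega$ {\it deep} at $h$ if $|\omega|\le\omega_2(h)-\delta$. Suppose the field stays within a small fixed distance $\eps_1$ of a given value. Then core oscillators have the following two properties, with probability $1-O(T^\infty)$.

(a) An oscillator started well inside the basin of a main or deep minor well, of barrier $\Delta'$, stays in that basin for a time $e^{(\Delta'-C\eps_1)/T}$.

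(b) From any start, after a time $T^{-2}$, a deep oscillator stays within $C\eps_1$ of one well throughout any given interval of polynomial length in $1/T$. A core oscillator that is not deep does so at the main well, after a time $e^{C\delta/T}$ with $C$ independent of $\delta$.

Both follow from the Arrhenius bound on exit times, by comparison with the frozen frequencies $\omega\pm C\eps_1$. For (b), note two further points. The starting points that remain near a saddle for a time $1/T$ form, for given noise, a set of length $O(e^{-c/T})$, which is negligible by the density bound. If $\omega$ is not deep, an extra drift $3\delta\,{\rm sgn}\,\omega$ acting for a time $O(1/\delta)$ carries the phase past the minor well, at a Girsanov cost $e^{-C\delta/T}$.

We fix $\delta$ so that the time in (b) is at most $e^{s_0/8T}$, and so that $\Delta\le s_0/8$ whenever $\omega$ is not deep. Put $t_0=e^{s_0/4T}$ and $\bar r=\int gr\,d\omega$. We claim that
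\begin{equation}
h(t)=((1-a)(1-2\bar r(t)),a)+O(\sigma),\qquad |h(t)-h(t')|\lesssim\sigma\ \text{ for }|t-t'|\le e^{s_0/T}.\label{coarse}
\end{equation}
Indeed, assume the second bound with $\eps_1$ in place of $C\sigma$. By (a) and (b), oscillators with $|\omega|\le\omega_0$ lie in fixed arcs around $0$ and $\pi$, and keep their well over such intervals. On these arcs $f_h'\ge c$, and $f_h(0)=f_h(\pi)=0$, so their mean distance from $0$ or $\pi$ is at most $C|\omega|+o(1)$. The remaining mass is $O(\sigma)$. This gives Eq.~(\ref{coarse}), and for $C\sigma<\eps_1$ the assumption persists by continuity.

We now state the {\it response bound} for the tail. Fix $h^0\in\U$, and let $\mu_\omega$ be the stationary densities at $h^0$. Put $\Lambda=\log(1/T)$. We divide $\omega>a$, and symmetrically $\omega<-a$, into layers, each with a scale $d$:
\begin{itemize}
\item {\it locked layers} $\omega_c-\omega\in[d,2d]$, with $d=2^j\Lambda T^{2/3}$, $j\ge0$;
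\item the {\it threshold layer} $-\Lambda T^{2/3}\le\omega-\omega_c\le4T^{2/3}$, with $d=\Lambda T^{2/3}$;
\item {\it drifting layers} $\omega-\omega_c\in[d,4d]$, with $d=2^jT^{2/3}\le1$, followed by overlapping intervals of length $3$, for which $d=1$.
\end{itemize}
On the drifting layers we use a smooth partition of unity. For a smooth, rapidly decaying weight $W\ge0$, let
\[
[W]=\sum_{\rm layers}d^{1/30}\max_{j\le2}\ \sup_{\rm layer}d^j|\partial_\omega^jW|.
\]
In particular $[g]\lesssim\sigma$. Let $h(t)\in\U$ be any prescribed piecewise continuous field on $[0,L]$, with $L=T^{-n}$ and $n\ge3$. Put $\eps(t)=|h(t)-h^0|$ and $E=\int_0^L\eps^2dt$. If the densities $\rho_\omega$ evolve by Eq.~(\ref{sde}) from data bounded by $1/T$, then
\begin{equation}
\Bigl\|\int_{|\omega|>a}W\int F\,(\rho_\omega-\mu_\omega)\,d\phi\,d\omega\Bigr\|_{L^2(0,L)}\le C[W]\sqrt E+{\rm err}.\label{gain}
\end{equation}
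In general ${\rm err}=O(T^{-C}L^{1/3})$, with the exponent $C$ independent of $n$. If $\rho_\omega(0)=\mu_\omega$ and $\eps\le T$, then ${\rm err}=O(T^\infty)$.

To prove Eq.~(\ref{gain}), move the origin of $\phi$ to the global maximum of $f_{h^0}$. Then $b_0=\omega_c-f_{h^0}\asymp\phi^2$ on $[-\pi,\pi]$. The drift is $b+u$, where $b=b_0+\omega-\omega_c$ and $|u|+|u'|\lesssim\eps$. Primes denote $\partial_\phi$. We take one component of $F$ and subtract a constant, so that $F(0)=0$ and $F^2\lesssim b_0$.

We treat first a {\it drifting layer} $[d,4d]$. Let $w_0(\omega)$ be its cutoff function, $y=(\omega-\omega_c)/d$ and $\mathcal B=d+\phi^2$. Note that $T\le d^{3/2}$. The stationary equation $b\mu-T\mu'=J$ has the solution
\begin{equation}
\mu(\phi)=J\int_0^\infty\exp\Bigl[-\int_0^v b(\phi+Tv')\,dv'\Bigr]dv.\label{mu}
\end{equation}
Split the integral at $v_*=c\mathcal B^{1/2}/T$. Before $v_*$ we have $b\asymp\mathcal B$. After it, the inner integral exceeds $c\mathcal B^{3/2}/T+d(v-v_*)$, while $\mathcal B/d\le(\mathcal B^{3/2}/T)^{2/3}$. Differentiating under the integral gives, for $j\le2$,
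\begin{equation}
J\asymp\sqrt d,\qquad \mu\asymp\frac{\sqrt d}{\mathcal B},\qquad |\partial_y^j\mu|\lesssim\frac{\sqrt d}{\mathcal B},\qquad \Bigl|\partial_y^j\frac{\mu'}{\mu}\Bigr|\lesssim\mathcal B^{-1/2}.\label{mubd}
\end{equation}
Both $\sqrt d/\mathcal B$ and $\mathcal B^{-1/2}$ have $L^2(d\phi)$ norm $O(d^{-1/4})$.

Put $\eta=\rho-\mu$ and $\psi=\rho/\mu$, and let $I=\int\mu\psi'^2/\psi\,d\phi$, so that $\int\mu|\psi'|\le\sqrt I$. Let $e_j(y)$, $j\ge0$, be the real trigonometric basis of period $8$, and define
\[
\mathcal N_j=\int w_0e_j\eta\,d\omega,\qquad Z^2=\sum_j(1+j)^{-4}\mathcal N_j^2,\qquad Y^2=\int_0^L\!\!\int Z^2\,d\phi\,dt.
\]
Fourier expansion gives $|\int w_0m\eta\,d\omega|\lesssim\|m\|_{H^2}Z$ for any function $m(y)$ on the layer. Continue the evolution to time $2L$ with $u=0$. The relative entropy satisfies
\[
\frac d{dt}\int\rho\log\psi\,d\phi=-TI-\int\eta\,\frac{(u\mu)'}{\mu}\,d\phi.
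\]
Hence
\begin{equation}
T\int_0^{2L}\!\!\int w_0I\,d\omega\,dt\lesssim d^{-1/4}\sqrt E\,Y+\Sigma.\label{ent}
\end{equation}
Here and below $\Sigma$ stands for initial terms. They are $O(T^{-C})$, and vanish if $\rho(0)=\mu$.

We next show that, for each $\omega$,
\begin{equation}
\int_0^{2L}\|\eta\|_\infty^2\,dt\lesssim\int_0^{2L}I\,dt+d^{-3}E.\label{sup}
\end{equation}
In the variable $\theta=\int_{-\pi}^\phi\mu$, of period $1$, the equation reads
\[
\partial_t\psi+J\partial_\theta\psi=\partial_\theta(T\mu\psi'-u\rho).
\]
On the arc $1/8\le\theta\le7/8$ we have $|\phi|\lesssim\sqrt d$ and $\mu\asymp d^{-1/2}$. Let $\bar\psi=\int\chi\psi\,d\theta$, where $\chi$ is a fixed smooth probability density on that arc. Between any $\phi$ and the arc, $\mu\gtrsim\mu(\phi)$. Thus $\mu|\psi-\bar\psi|\lesssim\sqrt I$, and
\[
\|\eta\|_\infty\lesssim\sqrt I+d^{-1/2}|\bar\psi-1|.
\]
Write $\chi-1=\sum_i\partial_\theta\xi_i$, with finitely many smooth $\xi_i$ supported on arcs of length $1/4$. Set $\alpha_i(v)=\int(\partial_\theta\xi_i)(\theta-Jv)\,\psi(t+v,\theta)\,d\theta$, so that $\bar\psi(t)-1=\sum_i\alpha_i(0)$. The equation gives $|\partial_v\alpha_i|\lesssim d^{-1/2}(T\sqrt I+\eps)$. For half of the values $v\in[0,1/J]$ the shifted support lies in the arc, and then $|\alpha_i|\lesssim\sqrt{dI}$ by integration by parts. So $d^{-1/2}|\bar\psi(t)-1|$ is at most a constant times the average of $\sqrt I+d^{-3/2}\eps$ over $[t,t+1/J]$. For $t>L$ we use the preceding period instead. This proves Eq.~(\ref{sup}).

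The main step is an exact identity. Let $\Hi m(\omega)={\rm p.v.}\!\int m(\nu)\,d\nu/(\omega-\nu)$. This operator is skew-adjoint, and bounded on $L^2$, $L^3$ and $H^2$. It satisfies $2\int\omega m\,\Hi m\,d\omega=(\int m\,d\omega)^2$. Let $w=w_0e_j$, let $G$ be the mean-zero primitive of $\eta$ in $\phi$, and put
\[
Q=\langle wG,\Hi(w\eta)\rangle,
\]
with the scalar product of $L^2(d\omega\,d\phi)$. We have $\partial_t\eta=-\mathcal J'$ with $\mathcal J=(b+u)\eta+u\mu-T\eta'$. Therefore $\dot Q=-2\langle w\mathcal J,\Hi(w\eta)\rangle$. The part of $b+u$ that is independent of $\omega$ drops out by skew-adjointness. This removes the nonlinear term $u\eta$ and leaves
\begin{equation}
\int\mathcal N_j^2\,d\phi=-\dot Q+2\langle uw\eta,\Hi(w\mu)\rangle+2T\langle w\eta',\Hi(w\eta)\rangle.\label{bony}
\end{equation}

By Eq.~(\ref{mubd}), the middle term is at most $C(1+j)^2\eps\,d^{-1/4}\|Z\|_2$. In the last term write $\eta'=\mu\psi'+(\mu'/\mu)\eta$. Using $\rho\le\mu+|\eta|$ and the $L^2$ and $L^3$ bounds for $\Hi$, we get
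\begin{align*}
|\langle w\mu\psi',\Hi(w\eta)\rangle|&\lesssim\int w_0I\,d\omega+\iint w_0\rho\,|\Hi(w\eta)|^2\lesssim\int w_0I\,d\omega+\iint w_0(\mu\eta^2+|\eta|^3),\\
|\langle w\eta\,\mu'/\mu,\Hi(w\eta)\rangle|&\lesssim\iint w_0\,\mathcal B^{-1/2}\eta^2.
\end{align*}
Since $\int\mu=1$ and $\int|\eta|\le2$, both are at most $C\log(2/d)\int w_0(I+\|\eta\|_\infty^2)\,d\omega$. Also $|Q|\lesssim\int w_0\|\eta\|_\infty^2d\omega$. Integrate Eq.~(\ref{bony}) up to a time $t'$, average over $t'\in[L,2L]$, use $1/L\le T$, and sum over $j$ with the weights $(1+j)^{-4}$. Equations (\ref{ent}) and (\ref{sup}) give
\[
Y^2\lesssim\log(2/d)\bigl(d^{-1/4}\sqrt E\,Y+Td^{-2}E+\Sigma\bigr).
\]
Since $Td^{-2}\le d^{-1/2}$, we conclude that
\begin{equation}
Y\lesssim\log(2/d)\bigl(d^{-1/4}\sqrt E+\sqrt\Sigma\bigr).\label{Y}
\end{equation}

To make this summable over layers, we transport $F$ into the bottleneck at $\phi=0$. Let $\Phi_v$ be the flow of $b_0$ and $F_v=F\circ\Phi_v$. In the coordinate $\vartheta=\int_\pi^\phi d\phi/b_0$ the flow is a translation, and $|\phi|\asymp\langle\vartheta\rangle^{-1}$, where $\langle\vartheta\rangle=1+|\vartheta|$. Hence $|F_v|\lesssim\langle\vartheta+v\rangle^{-1}$ and $\Phi_v'\asymp\langle\vartheta\rangle^2/\langle\vartheta+v\rangle^2$. Moreover $\Phi_v''=\Phi_v'\int_0^vb_0''(\Phi_{v'})\Phi_{v'}'\,dv'$, so $|\Phi_v''|\lesssim\langle v\rangle^2\Phi_v'$. It follows that
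\[
\|F_v\|_2\lesssim\langle v\rangle^{-1},\quad\|F_v'\|_2\lesssim\langle v\rangle,\quad\|F_v'\|_\infty\lesssim\langle v\rangle^2,\quad\|F_v''\|_2\lesssim\langle v\rangle^3.
\]
Differentiating $\int F_v\,\eta(t-v)\,d\phi$ in $v$ gives
\[
\int F\eta(t)=\int F_{t_d}\,\eta(t-t_d)+\int_0^{t_d}\!dv\int\bigl[F_v'\,((\omega-\omega_c)\eta+u\rho)+TF_v''\eta\bigr](t-v).
\]
Take $t_d=d^{-3/10}$. Times $t<t_d$ contribute only to err; if $\rho(0)=\mu$, we instead extend $\eta$ and $u$ by zero to negative times. Apart from the norm of $W$, the layer contributes to Eq.~(\ref{gain}) at most a constant times
\[
Y\,(t_d^{-1}+d\,t_d^2+Tt_d^4)+d\,t_d^3\sqrt E\lesssim d^{3/10}Y+d^{1/10}\sqrt E\lesssim d^{1/30}\bigl(\sqrt E+\sqrt\Sigma\bigr).
\]
In the far layers, Eq.~(\ref{mu}) gives $\mu\asymp1$ with bounded derivatives, so $\|\eta\|_\infty\lesssim\sqrt I$ directly. The argument for Eq.~(\ref{Y}) then applies with $d=\mathcal B=1$, and no transport is needed.

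For the other layers we need two facts. The first concerns {\it mixing at a frozen field}. For $a\le\omega\le\omega_c+4T^{2/3}$, the total variation distance between any two laws halves in a time $CT^{-1/3}$. To see this, measure phase in units of $T^{1/3}$ and time in units of $T^{-1/3}$. The generator becomes $\partial_y^2+\beta\partial_y$. Let $y_-\le0\le y_+$ be the stable and unstable zeros of $\beta$, both taken as $0$ if $\omega\ge\omega_c$. Then $|\beta|\gtrsim\varrho^2$, where $\varrho$ is the distance to $\{y_-,y_+\}$. On the circle cut at $y_-$, the function with derivative
\[
-\int_{y_+}^y\exp\Bigl(-\int_{y'}^y\beta\Bigr)dy'=O\Bigl(\frac1{1+\varrho^2}\Bigr)
\]
has bounded oscillation, and the generator maps it to $-1$. So the mean hitting time of $y_-$ is bounded. Within distance $1$ of $y_-$ we have $\partial_y\beta\le C$, and $0\le\beta(y_-)\le4$. Of two independent copies, one therefore reaches $y_-$ and stays within $1/2$ of it until the other arrives, with probability at least $c$. By the same one-sided bound they meet in the next unit of time with probability at least $c$. Iteration proves the claim.

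In the drifting layers $T^{1/3}\lesssim\mu\lesssim T^{-1/3}$. The Holley--Stroock perturbation of the logarithmic Sobolev inequality then gives entropy decay at a rate $\gtrsim T^{5/3}$. Together with the density bound, this shows that throughout the tail
\begin{equation}
\text{total variation distances shrink by a factor $4$ in a time $T^{-2}$.}\label{mix}
\end{equation}

The second fact bounds the time spent outside the bottleneck. Let $|\omega-\omega_c|\lesssim d$ and $T\le d^{3/2}$. Apply It\^o's formula to the periodic function with derivative $1-2\pi d^{-1/2}\chi_0(\phi/\sqrt d)$, where $\chi_0$ is a smooth probability density on $[-1,1]$. On a time cell of length $t_c$ this gives
\begin{equation}
\int F(\phi_t)^2dt\lesssim\int b_0(\phi_t)\,dt\lesssim1+t_c\sqrt d+d^{-1/2}\!\int\eps\,dt+|\mathcal M|,\label{ito}
\end{equation}
where $\mathcal M$ is a martingale increment with quadratic variation $O(Tt_c/d)$. Below, $E_k$ denotes the integral of $\eps^2$ over the $k$th cell.

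In the {\it threshold layer}, take $t_c=CT^{-1/3}$. The distances $\delta_k$ between $\rho$ and $\mu$ at the start of each cell satisfy $\delta_{k+1}\le\delta_k/2+C\sqrt{E_k/T}$, by mixing and Eq.~(\ref{girs}). The actual and stationary paths on cell $k$ can be coupled to differ with probability $\alpha_k\le\min(1,\delta_k+C\sqrt{E_k/T})$. Thus $\sum\alpha_k^2\lesssim E/T+\delta_0^2$. With probability $1-O(T^\infty)$, the right side of Eq.~(\ref{ito}) is $O(\sqrt\Lambda+\sqrt{E_k/T})$. The squared $L^2$ norm of $\int F\eta\,d\phi$ is therefore at most a constant times
\[
\sum_k\alpha_k^2\bigl(\sqrt\Lambda+\sqrt{E_k/T}\bigr)+O(T^\infty)\lesssim\sqrt\Lambda\,(E/T+\delta_0^2)+O(T^\infty).
\]
After integration over the layer, the coefficient of $\sqrt E$ is $O(\Lambda^{5/4}T^{1/6})$, which is $O(d^{1/30})$.

In a {\it locked layer}, we drive all frequencies with the same Brownian path, which leaves expectations unchanged. Around the stable and unstable zeros of $b$, take balls of radius $c_1\sqrt d$ on which $b'\le-c\sqrt d$ and $b'\ge c\sqrt d$, respectively. Outside the concentric balls of one quarter of this radius, $|b|\gtrsim d+\phi^2$. Take $t_c=C_1d^{-1/2}$ with $C_1$ large, and then $c_2$ small. Call a cell {\it quiet} if $\int\eps\,dt\le c_2\sqrt d$ on it, and {\it loud} otherwise. A loud cell has $E_k\gtrsim d^{3/2}$, so there are $O(Ed^{-3/2})$ of them.

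Since $d^{3/2}/T\ge\Lambda^{3/2}$, we may assume that the noise oscillates by at most $c_2\sqrt d$ in each cell and that $|\mathcal M|\le1$ in Eq.~(\ref{ito}). For each frequency, the exceptions have probability $O(T^\infty)$. Say that $\omega$ is {\it settled} in a cell if the cell is quiet and its phase starts in the inner half of the stable ball. Comparison with $\dot\phi=b$ gives two properties. A settled phase stays in the stable ball and ends the cell in its inner half. A phase that is outside the unstable ball at some moment of a quiet cell is in that inner half by the end of the next cell, if that one is quiet too.

By mixing, the stationary process $\phi^0$ is settled at all times, with probability $1-O(T^\infty)$. While $\omega$ is settled, $x=|\phi-\phi^0|$, taken modulo $2\pi$, obeys $\dot x\le-c\sqrt d\,x+C\eps$. Each run of settled cells starts with $x\lesssim\sqrt d$, and there are $O(1+Ed^{-3/2})$ runs. So $\int x^2dt\lesssim E/d+\sqrt d$ over settled cells, and these contribute $O(\sqrt{dE}+d)$ to Eq.~(\ref{gain}). If $\rho(0)=\mu$ and $\eps\le T$, every cell is settled and $x(0)=0$. The contribution is then $O(\sqrt{dE})$, which completes that case.

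For general data, first arrange that the initial phase is increasing in $\omega$. Cut the layer into intervals of length at most $L^{-2/3}$, and replace the initial laws in each by their $W$-weighted average. By Eq.~(\ref{girs}), applied to the shift in frequency, this costs $O(T^{-1/2}L^{1/3})$ in Eq.~(\ref{gain}). Draw one initial phase for each interval, lift these to an increasing sequence, and interpolate smoothly on arbitrarily short intervals. The initial winding across the layer is $O(L^{2/3})$. The lifted phase $\phi_t(\omega)$ remains increasing, because $\Gamma=\partial_\omega\phi_t$ solves $\dot\Gamma=1+(b'+u')\Gamma$. A phase moves by $O(1)$ in a run of quiet cells and, by Eq.~(\ref{ito}), by $O(E_kd^{-3/2})$ in a loud cell. The winding across the layer at time $L$ is therefore
\[
\mathcal W\lesssim L^{2/3}+Ed^{-3/2}.
\]

The winding controls how much different frequencies overlap. Put
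\[
\mathcal O(t)=\int d\omega\sum_{m\ne0}\frac1{\Gamma(\nu_m)},\qquad\text{where}\quad\phi_t(\nu_m)=\phi_t(\omega)+2\pi m
\]
and the sum runs over the roots $\nu_m$ in the layer. At equal phases the forces and the noise cancel, so $\Gamma(\nu_m)\dot\nu_m=\omega-\nu_m$. Hence $\int dt/\Gamma(\nu_m)\le\log(d/|\nu_m(L)-\omega|)$. Summing over $m$, with arguments truncated to the layer, we obtain
\begin{equation}
\int_0^L\mathcal O\,dt\le\int_0^d\frac{dv}{v}\int\frac{\phi_L(\omega+v)-\phi_L(\omega-v)}{2\pi}\,d\omega\lesssim d\,\mathcal W.\label{overlap}
\end{equation}

Let $P_k$ be the Lebesgue measure of the set of unsettled frequencies in cell $k$. Suppose cells $k-j,\dots,k$ are quiet, with $j\ge4$. These frequencies then stayed in their unstable balls during cells $k-j,\dots,k-2$. In cell $k-2$ they have $\Gamma\gtrsim d^{-1/2}e^{cj}$, and their phases lie in an arc of length $O(\sqrt d)$. The density of these phases is $\sum1/\Gamma$, summed over preimages. The Cauchy--Schwarz inequality for this density gives
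\[
P_k^2\lesssim\sqrt d\,\bigl(P_k\sqrt d\,e^{-cj}+\mathcal O(t)\bigr).
\]
Averaging over cell $k-2$ yields $P_k^2\lesssim d^2e^{-2cj}+d\int_{\rm cell}\mathcal O\,dt$. For all other cells use $P_k\le d$. With Eq.~(\ref{overlap}), we get $\sum P_k^2\lesssim\sqrt d\,E+L^{2/3}$. By Eq.~(\ref{ito}), the squared contribution of the unsettled frequencies in cell $k$ is $O(P_k^2+\sqrt d\,E_k)$. So the layer contributes $O(d^{1/4}\sqrt E+T^{-1/2}L^{1/3})$. Summing over all layers proves Eq.~(\ref{gain}).

We return to the original origin of $\phi$ and consider the {\it static response}. The stationary density is proportional to $\int_0^{2\pi}e^{[V(\phi+v)-V(\phi)]/T}dv$, where $V'=f_h-\omega$. In the core it equals the Gibbs law $e^{-V/T}$ restricted to an arc around the main well, up to exponentially small terms. For $\omega\ge0$ this follows from the gap between the two barriers and from $V(\phi_1)-V(\phi_0+2\pi)\ge2h_1$. By Laplace's method, the mean of $F$ in a well converges together with its derivative in $h$. The limiting derivative is $-F'\partial_hf/f'$, which is $O(|\omega|)$ at the main well. For the tail, apply Eqs.~(\ref{gain}) and (\ref{mix}) to constant changes of field, in steps of size at most $T$. We obtain
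\begin{equation}
|M_T(h)-M_T(h')|\le C\sigma|h-h'|+O(T^\infty).\label{lip}
\end{equation}
By Laplace's method and Eq.~(\ref{mu}), $M_T\to M$ pointwise, and hence uniformly.

Now split $g$ by a smooth cutoff of width $d_0$ around $\pm\omega_c(h^\infty)$. For $h$ near $h^\infty$, the inner part has Lipschitz constant $O(d_0^{1/30})$ by Eq.~(\ref{gain}). The outer part converges with its derivative, again up to exponentially small terms. Letting $d_0\to0$ shows that $M'(h^\infty)$ exists and that
\begin{equation}
M_T(h)-M_T(h')=[M'(h^\infty)+o(1)](h-h')+O(T^\infty)\label{diff}
\end{equation}
as $T\to0$ and $h,h'\to h^\infty$.

Next, $\partial_hD$ is $O(|\omega|)$ near $0$, and it is integrable near $\omega_2$ because $d\omega=f'\,d\phi_1$. So the right side of Eq.~(\ref{branch}) has Lipschitz constant $O(\sigma)$. Its values lie within $O(\sigma)$ of the segment defining $\U$. Thus $\hat h(x)$ exists, is unique, and is Lipschitz in $x$. Brouwer's theorem gives $h_T$, and $h_T\to h^\infty$.

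We can now prove {\it adiabatic following}. For $t\ge t_0$, we claim that $h$ varies by $O(T^\infty)$ on intervals of any fixed polynomial length, and that
\begin{equation}
h(t)=M_T(h(t))-\int_{-a}^ag\,r(t,\omega)\,[D(\omega,h(t))+o(1)]\,d\omega+O(T^\infty),\label{closure}
\end{equation}
uniformly in $t$. Consider a window $[t_a,t_a+2L]$ with $t_a\ge t_0/2$ and $L=T^{-n}$. By (b), each core oscillator stays within $O(\sigma)$ of one well. For a frozen field $h$, give the tail its stationary laws. Give the core the Gibbs laws in its wells, with weight $r(t_a,\omega)$ on each deep minor well. Equation (\ref{field}) then defines a continuous map of $h$, with values within $C\sigma$ of $h(t_a)$ by Eq.~(\ref{coarse}). Let $h^0$ be a fixed point of this map, and let $\eps=|h(t)-h^0|$.

Couple each core oscillator to the stationary process in its well, using the same noise. In the well $f'\ge c$ and $|F'|\lesssim|\omega|+\sigma$. So the core contributes to $h(t)-h^0$ at most
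\[
C\sigma\int_{t_a}^te^{-c(t-t')}\eps(t')\,dt'+Ce^{-c(t-t_a)}+O(T^\infty).
\]
Adding Eq.~(\ref{gain}) gives $\|\eps\|\le C\sigma\|\eps\|+O(T^{-C}L^{1/3})$ in $L^2(t_a,t_a+L)$. We choose $\sigma_0$ so that $C\sigma\le1/2$. Then some subinterval of length $T^{-3}$ carries $\int\eps^2dt\le T^{-C}L^{-1/3}$. At its end $t_b$, Eqs.~(\ref{girs}) and (\ref{mix}) put every tail law within $T^{-C}L^{-1/6}$ of $\mu_\omega$.

As long as $\eps\le T^2$ after $t_b$, the same two equations show that the effect of this discrepancy halves every $T^{-2}$ units of time. We may therefore use Eq.~(\ref{gain}) with stationary data, and obtain $\|\eps\|_{L^2(t_b,t)}\le T^{-C}L^{-1/6}$. Since $h$ is Lipschitz, $\eps(t)^3\lesssim\int_{t-1}^t\eps^2dt'$, so $\eps\le T^{n/9-C}$. For large $n$ this is below $T^2$, and the bound persists until $t_a+2L$. As $n$ and $t_a$ are arbitrary, the claim follows from the definition of $h^0$ and Eq.~(\ref{lip}).

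Next we derive the {\it rate equation}. For a deep frequency at a frozen field, the mean passage time from the minor to the main well is $(1+o(1))/k$, where \cite{kramers}
\[
k(\omega,h)=\frac1{2\pi}\sum_\pm\sqrt{f_h'(\phi_1)\,|f_h'(\phi_\pm)|}\;e^{-[V(\phi_\pm)-V(\phi_1)]/T}\asymp e^{-\Delta(\omega,h)/T}
\]
and $\phi_\pm$ are the two adjacent saddles. This is Laplace's method applied to the exact one-dimensional formula, and it is uniform over deep frequencies. The reverse rate is at most $e^{-c/T}k$.

Divide a path into cycles. A cycle starts at a well bottom, runs for a time $T^{-4}$, and ends at the next visit to a well bottom. Each interval of length $1/T$ contains such a visit with probability at least $1/2$. So the extra time is below $T^{-3}$, except with probability $e^{-c/T^2}$. At a frozen field, Wald's identity shows that a cycle from the minor well ends at the main well with probability $(1+o(1))kT^{-4}$.

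The true field varies by $\eps=O(T^\infty)$ during a cycle. For any event, the Girsanov formula and H\"older's inequality relate the true and frozen probabilities by
\[
P'\le P^{\,1-T^2}\exp\Bigl(CT^{-3}\!\int\eps^2dt\Bigr),
\]
and conversely. Probabilities above $e^{-C/T}$ thus change only by a factor $1+o(1)$. The cycles therefore switch wells at the instantaneous Kramers rates, up to this factor. The probability of being in the minor well after a visit to the main well is $O(e^{-c/T})$, by the ratio of the rates. The exceptional long cycles do not accumulate, since the chain forgets its state in a time $e^{C/T}$. Consequently
\begin{equation}
r(t,\omega)=r(t_0,\omega)\exp\Bigl[-(1+o(1))\int_{t_0}^tk(\omega,h(t'))\,dt'\Bigr]+O(T^\infty)\label{rate}
\end{equation}
if $\omega$ is deep throughout $[t_0,t]$. Any other core frequency has $r(t,\omega)=O(T^\infty)$, by (b) at the last time it was not deep. In particular $\bar r\le p+O(\sigma)$. By Eq.~(\ref{coarse}), the field never leaves $\U$.

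We now solve Eqs.~(\ref{closure}) and (\ref{rate}). For $t\ge2t_0$, define the {\it front}
\[
x_T(t)=\sup\Bigl\{x\ge0:\int_{t_0}^te^{-\Delta(x,h(t'))/T}dt'\le1\Bigr\},
\]
or zero if the set is empty. Frequencies below the front have been deep since $t_0$. Otherwise Eq.~(\ref{coarse}) would give $\Delta\le s_0/8+O(\sigma)$ for a time $t_0$, and the integral would exceed $1$. On deep frequencies $\ell\ge c$. So $x_T$ is continuous and nonincreasing, and at any fixed distance from it the integral is exponentially small below and exponentially large above.

Define $\bar x$ by $\Delta(\bar x,h(0))=s_0/2$. By Eq.~(\ref{coarse}) and (a), $r(t_0,\omega)=p+o(1)$ for $|\omega|\le\bar x$. Also the front starts above $\bar x$ and passes it before time $e^{2s_0/3T}$. From then on, Eqs.~(\ref{lip}), (\ref{closure}) and (\ref{rate}) give
\begin{equation}
h(t)=\hat h(x_T(t))+o(1),\qquad\Delta(x_T(t),h(t))=S(x_T(t))+o(1).\label{front}
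\end{equation}
For $x\ge\bar x$ we have $\hat h(x)=h(0)+O(\sigma)$, and so $S(x)<s_0$.

Fix $s\ge s_0$. On a closed subinterval of $(X(s),\bar x]$ we have $S\le s-2\kappa$ for some $\kappa>0$. Cut it into finitely many short pieces. While the front is in one piece, Eq.~(\ref{front}) gives $\Delta\le s-\kappa$ at its lower end. So the front crosses the piece within a time $e^{(s-\kappa)/T}$, and $\limsup x_T(e^{s/T})\le X(s)$.

Conversely, suppose $S\ge s+2\kappa$ on some interval $[x',x]$ with $x'<x$. When the front reaches $x$, the integral at $x'$ is $o(1)$. It then grows at a rate at most $e^{-(s+\kappa)/T}$ until the front reaches $x'$. So $\liminf x_T(e^{s/T})\ge X(s+)$. This proves (I).

For $s_*<s'<s$, after time $e^{s'/T}$ we have $h=h^\infty+o(1)$. All minor barriers are then at most $S(0)+o(1)\le s_*+o(1)$. Equation (\ref{rate}) gives $r=O(T^\infty)$ in the core for $t\ge e^{s/T}$, and Eqs.~(\ref{lip}) and (\ref{closure}) prove (II).

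For (III), let $z(t)=\int_{t_0}^tk(0,h(t'))\,dt'$ and define $t_1$ by $z(t_1)=1$. The preceding bounds give $T\log t_1\to s_*$. Once $z$ exceeds a fixed $\kappa>0$, we have $x_T=O(T)$ and $h=h^\infty+o(1)$. At $\omega=Ty$ the two barriers are $\Delta(0,h)\mp\ell(0,h)Ty+O(T^2)$, so $k(Ty,h)/k(0,h)\to\cosh(\ell_\infty y)$. Earlier times add at most $C\kappa e^{C|y|}$ to the integral in Eq.~(\ref{rate}), and $\kappa$ is arbitrary. Hence
\[
r(t,Ty)\to p\,e^{-z\cosh(\ell_\infty y)}.
\]
The bound $k(\omega,h)\gtrsim e^{c|\omega|/T}k(0,h)$ permits dominated convergence, and $\int e^{-z\cosh(\ell_\infty y)}dy=2K_0(z)/\ell_\infty$. Since $D(0,h)=(2(1-a),0)$, Eqs.~(\ref{diff}) and (\ref{closure}) give
\[
h(t)-h_T=-TA\,K_0(z)+o(T),
\]
locally uniformly in $z>0$. The barrier at $\omega=0$ thus exceeds its value at $h_T$ by $T\gamma K_0(z)+o(T)$. Finally, $k(0,h_T)$ is the right side of Eq.~(\ref{tau}), so $\tau\dot z=(1+o(1))e^{-\gamma K_0(z)}$. Integration gives Eq.~(\ref{bessel}) and completes the proof.

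The theorem yields two kinds of relaxation. Since $h^\infty=(1-a,a)+O(\sigma)$ and $M'=O(\sigma)$, Eq.~(\ref{gamma}) gives
\begin{equation}
\gamma=\frac{p}{\sigma}\,\frac{2(1-a)(3a-1)}{\sqrt{2\pi}\,a\arccos\frac{1-a}{2a}}\,[1+O(\sigma)].\label{gam2}
\end{equation}
Equation (\ref{branch}) gives $\hat h'(0+)=-\ell_\infty A$, and therefore
\[
S'(0+)=\ell_\infty(\gamma-1).
\]
If $\gamma>1$, then $s_*>S(0)=\lim T\log\tau$, and $X$ jumps from a positive value to zero at $s_*$. A finite fraction of the oscillators changes branch at a single value of $T\log t$. This is the {\it avalanche}. The lifetime exceeds $\tau$ by the factor $e^{(s_*-S(0)+o(1))/T}$.

If instead $\gamma\le\gamma_0<1$, then $p=O(\sigma)$ and $\hat h=h^\infty+O(\sigma)$. For almost every $x$ we have $\hat h'=-2pg(x)[D(x,\hat h)+O(\sigma)]$, and so
\[
S'(x)=-\ell(x,\hat h)+\ell_\infty\gamma\,e^{-x^2/2\sigma^2}[1+O(x+\sigma)].
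\]
For $x\le\sqrt\sigma$ the first term is $-\ell_\infty+O(\sqrt\sigma)$, and for larger $x$ the second is negligible. Thus, for $\sigma$ small in terms of $\gamma_0$, $S$ is strictly decreasing wherever $S\ge s_0$. The limit in Eq.~(\ref{aging}) is then a continuous function of $T\log t$, and $s_*=S(0)$. This is {\it logarithmic creep}.

At fixed $p$, the limit of weak disorder is singular. Let $\bar G(x)=\int_{|\omega|>x}g\,d\omega$. Then $\hat h(x)=h(0)+(2(1-a)p\,\bar G(x),0)+O(\sigma)$. Put $x_\sigma=\sigma\sqrt{2\log(1/\sigma)}$. At $x=x_\sigma$ we have $\bar G\le\sigma$, whereas $\bar G\ge\sigma^{1-\kappa}\gg x_\sigma$ for $x\le(1-\kappa)x_\sigma$ and small $\sigma$. Since $\Delta$ decreases in both $x$ and $h_1$, with slopes bounded away from zero for small $x$,
\begin{equation}
s_*=a(1-\zeta_0)^2-[\arccos\zeta_0+o(1)]\,\sigma\sqrt{2\log(1/\sigma)},\qquad\zeta_0=\frac{(1-a)(1-2p)}{2a},\label{life}
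\end{equation}
as $\sigma\to0$. In contrast, $S(0)=(3a-1)^2/4a+O(\sigma)$. For the values $a=0.8$ and $p=0.3$ of Ref.~\cite{ao}, the two exponents tend to $0.722$ and $0.6125$.

In conclusion, we have obtained the limiting trajectory through the branch states, the lifetime of MBE, and the final relaxation law, for Gaussian frequencies and with the drifting oscillators included. The divergence of $\tau$ seen in Ref.~\cite{ao} takes the Arrhenius form (\ref{tau}), but in the avalanche regime $\tau$ underestimates the lifetime exponentially. Our results concern the infinite system with the symmetric initial data of Ref.~\cite{ao}. We have not computed $\sigma_0$, so we do not claim that it covers the widths used in the simulations there.

Reference \cite{ao} stressed that quenched disorder and thermal noise act differently, and Eq.~(\ref{aging}) separates their roles. Noise enters only through the variable $T\log t$. Disorder fixes the order in which oscillators leave the minor branch, and decides whether they leave gradually or together.

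\end{document}
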